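\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Qed}{\hfill\qedsymbol\medskip}

\begin{document}

\title{Fixed points and non-displaceable fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Entov and
Polterovich that Poisson-commuting functions on a closed symplectic
manifold $M$ have a non-displaceable common level set. If all level
sets were displaceable, two explicit Hamiltonians would produce a
Hamiltonian diffeomorphism of $M\times\T^2$ without fixed points. The
existence of one fixed point thus replaces the theory of spectral
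invariants. The same construction shows that any two stems meet, and
it yields a partial symplectic quasi-state.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

The non-displaceable fiber theorem of Entov and Polterovich
\cite{EP06} says that a finite collection of Poisson-commuting
functions on a closed symplectic manifold has a common level set which
no Hamiltonian diffeomorphism moves off itself. The proofs known to us
rest either on spectral invariants \cite{EP06,PR} or on relative
symplectic cohomology \cite{Va,DGPZ}. In this paper we deduce the
theorem, by a one-page construction, from an older and cruder fact:
\emph{a Hamiltonian diffeomorphism of a closed symplectic manifold has
a fixed point}. No action functional, filtration, product or
Mayer--Vietoris sequence enters the deduction.

The idea is as follows. Consider a 2-torus with coordinates $q,p$.
Translation in the $p$-direction is a symplectic flow on
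$M\times\T^2$ without rest points. It is not Hamiltonian, since its
generating function $-q$ drops by $1$ as $q$ goes around the circle.
If all fibers are displaceable, then $1$ is a sum of commuting
functions on $M$ with displaceable supports, and we can make up for the
drop by adding these functions one at a time. The resulting Hamiltonian
flow still translates $p$, except on an invariant set $Z$. This set is
displaceable, because the different supports now lie over different
values of $q$. Running the flow for a long time and then displacing
$Z$, we get a map without fixed points.

In what follows $(M^{2n},\omega)$ is a closed connected symplectic
manifold. In \cite{EP06} it is also required to be rational and
strongly semi-positive. Neither condition plays a role in our argument.
The second one only determines which version of the fixed point theorem
has to be quoted.

\medskip
\noindent{\sc Organization of the paper:} The results are stated in
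Section~\ref{sec-results}. Section~\ref{sec-partitions} reduces the
main theorem to a statement about partitions of unity.
Section~\ref{sec-review} recalls the fixed point theorem, and
Section~\ref{sec-map} contains the construction, which completes the
proof. Section~\ref{sec-more} treats stems and partial quasi-states.
In Section~\ref{sec-history} we compare the proof with earlier ones and
indicate the ideas it borrows.

\section{Results on non-displaceable fibers}\label{sec-results}

We use the terminology of \cite{EP06}. A set $X\subset M$ is
\emph{displaceable} if $\phi(X)\cap\overline X=\emptyset$ for some
Hamiltonian diffeomorphism $\phi$. Subsets of displaceable sets are
displaceable, and a compact displaceable set has a displaceable open
neighborhood.

Let $\cA\subset C^\infty(M)$ be a finite-dimensional subspace which is
\emph{Poisson-commutative}, that is, the Poisson bracket vanishes on
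it. Evaluation of functions at points of $M$ defines the \emph{moment
map} $\Phi:M\to\cA^*$. The non-empty level sets of $\Phi$ are the
\emph{fibers} of $\cA$. By the chain rule, any two smooth functions of
$\Phi$ commute.

\begin{thm}\label{thm-main}
Let $\cA\subset C^\infty(M)$ be a finite-dimensional
Poisson-commutative subspace. Then some fiber of $\cA$ is
non-displaceable. In fact, some connected component of some fiber is
non-displaceable.
\end{thm}

This contains the main theorem of \cite{EP06} (Theorem 2.1 there), in
which the second assertion is made for fibers with finitely many
components.

\begin{defin}[\cite{EP06}]
A fiber of such a subspace $\cA$ is a \emph{stem} if all the other
fibers of $\cA$ are displaceable.
\end{defin}

\begin{thm}\label{thm-stems}
Two stems in $M$ cannot be disjoint, even if they come from different
subspaces.
\end{thm}

This was proved in \cite[Theorem 2.4]{EP06} for a list of monotone
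manifolds, and in greater generality in \cite{EP09}. The contribution
of the present paper lies in the proofs of these statements.

\section{Commuting partitions of unity}\label{sec-partitions}

\begin{thm}\label{thm-partition}
The constant function $1$ on $M$ is not a finite sum of pairwise
Poisson-commuting smooth functions with displaceable supports.
\end{thm}

\noindent The proof is given in Section~\ref{sec-map}. The passage
from this statement to the existence of a non-displaceable fiber is the
same as in \cite{EP06}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-main} (assuming
Theorem~\ref{thm-partition}):} Suppose that all fibers are
displaceable. Since $M$ is compact, each point of $\Phi(M)$ has an open
neighborhood in $\cA^*$ with displaceable preimage. Cover $\Phi(M)$ by
finitely many of these neighborhoods, and take smooth functions
$\rho_1,\dots,\rho_d$, each supported in one of them, whose sum is $1$
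on $\Phi(M)$. The functions $F_i=\rho_i\circ\Phi$ contradict
Theorem~\ref{thm-partition}.

For the second assertion, suppose that all components of all fibers are
displaceable. Let $K$ be a component of a fiber $X=\Phi^{-1}(u)$, and
let $V$ be a displaceable open neighborhood of $K$. In the compact
Hausdorff space $X$, the component $K$ is the intersection of the
open-and-closed sets containing it. By compactness, one such set $K'$
lies in $V$. (If $X$ has finitely many components, take $K'=K$.) Choose
an open set $O\subset M$ with $K'\subset O\subset V$ whose closure
misses the compact set $X\setminus K'$. Then
$u\notin\Phi(\partial O)$, so there is a smooth function $\chi\geq0$ on
$\cA^*$ which is positive at $u$ and vanishes near $\Phi(\partial O)$.
Put $E=\chi\circ\Phi$ on $O$ and $E=0$ elsewhere. The function $E$ is
smooth, non-negative, positive on $K$ and supported in $V$. Near every
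point of $M$ it is a smooth function of $\Phi$.

By compactness, finitely many such functions $E_1,\dots,E_d$ have an
everywhere positive sum. The functions $F_i=E_i/(E_1+\dots+E_d)$ are
again locally functions of $\Phi$, so they commute. They contradict
Theorem~\ref{thm-partition}. \Qed

\section{Fixed points -- review}\label{sec-review}

The only non-elementary result that we use is the weakest form of the
Arnold conjecture.

\begin{thm}\label{thm-fixed}
Every Hamiltonian diffeomorphism of a closed symplectic manifold has at
least one fixed point.
\end{thm}

The published statement is the following: if all fixed points of a
Hamiltonian diffeomorphism of a closed symplectic manifold
$(N^{2m},\Omega)$ are non-degenerate, then their number is at least the
sum of the Betti numbers of $N$. A map without fixed points would
satisfy the hypothesis vacuously and violate the conclusion. For
arbitrary $N$ and rational coefficients this theorem is due to
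Fukaya--Ono \cite{FO} and Liu--Tian \cite{LT}. Earlier, following Floer
\cite{Fl} and Hofer--Salamon \cite{HS}, Ono \cite{On} proved it with
$\Z/2$-coefficients for \emph{weakly monotone} $N$. This means that
\begin{equation}\label{eq-wm}
\text{no class } A\in\pi_2(N) \text{ has }\ \Omega(A)>0\ \text{ and }\
3-m\leq c_1(A)<0 .
\end{equation}

We apply Theorem~\ref{thm-fixed} only to the manifolds
\[
N_L=M\times(\R/\Z)\times(\R/L\Z),\qquad
\Omega=\omega+dp\wedge dq,\qquad L>0,
\]
whose points we write as $(x,q,p)$. Here $m=n+1$ and
$\pi_2(N_L)=\pi_2(M)$, with the same values of $c_1$ and of the
symplectic class. So condition \eqref{eq-wm} for $N_L$ is precisely the
strong semi-positivity of $M$ assumed in \cite{EP06}. In the setting of
that paper Ono's theorem therefore suffices, and no virtual techniques
are involved.

\section{From a partition of unity to a map without fixed points}
\label{sec-map}

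In this section we prove Theorem~\ref{thm-partition}. Consider a
Hamiltonian $H_t(x,q)$ on $N_L$ which does not depend on $p$.
Hamilton's equations say that along its trajectories $q$ is constant,
$x$ follows the Hamiltonian flow of $H_t(\cdot,q)$ on $M$, and
\begin{equation}\label{eq-p}
\dot p=-\partial H_t/\partial q .
\end{equation}

Assume that $F_1+\dots+F_d=1$, where the $F_i$ commute and the sets
$S_i=\supp F_i$ are displaceable. For each $i$ choose a Hamiltonian
$G_{i,t}$ on $M$, $t\in[0,1]$, whose time-one map displaces $S_i$.

\medskip
\noindent{\sc Two Hamiltonians.} Take pairwise disjoint closed
intervals $I_1,\dots,I_d$ in $(0,1)$, numbered from left to right. Let
$a_i$ be a smooth non-decreasing function on $[0,1]$, equal to $0$ to
the left of $I_i$ and to $1$ to the right of $I_i$. Let $b_i$ be a
smooth function on $\R/\Z$, equal to $1$ on $I_i$ and to $0$ on the
other intervals. Put
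\[
F(x,q)=\sum_{i=1}^d a_i(q)F_i(x)-q,\qquad
G_t(x,q)=\sum_{i=1}^d b_i(q)G_{i,t}(x).
\]
Near $q=0$ we have $F=-q$. Near $q=1$ we have $F=1-q$, because
$\sum F_i=1$. Hence $F$ is a smooth function on $M\times\R/\Z$.

Fix a number $k>\max|\partial G_t/\partial q|$, the maximum being taken
over all $x,q,t$, and set $L=2k$. Regard $F$ and $G$ as Hamiltonians on
$N_L$. Let $f$ be the time-$k$ map of $F$ and let $g$ be the time-one
map of $G$.

\medskip
\noindent{\sc Their properties.} Consider the set
\[
Z=\bigcup_{i=1}^d\,\{(x,q,p)\in N_L \ :\ x\in S_i,\ q\in I_i\}.
\]
\begin{enumerate}
\item[(i)] \emph{The flow of $F$ preserves $Z$, and hence its
complement.} Indeed, $q$ is constant along the flow. For $q\in I_i$ the
function $F(\cdot,q)$ commutes with $F_i$, so its flow preserves $S_i$.

\item[(ii)] \emph{Outside $Z$ the map $f$ increases $p$ by $k$.}
Indeed, $a_i'(q)F_i(x)=0$ unless $q\in I_i$ and $x\in S_i$. Thus
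$\partial F/\partial q=-1$ outside $Z$, and the claim follows from (i)
and \eqref{eq-p}.

\item[(iii)] \emph{The map $g$ displaces $Z$.} Indeed, $g$ preserves
$q$, and for $q\in I_i$ we have $G_t(\cdot,q)=G_{i,t}$. So $g$ takes a
point with $q\in I_i$, $x\in S_i$ to a point with $q\in I_i$,
$x\notin S_i$.

\item[(iv)] \emph{The map $g$ changes $p$ by less than $k$ in absolute
value.} This follows from \eqref{eq-p} and the choice of $k$.
\end{enumerate}

\noindent{\sc Conclusion.} If $z\in Z$, then $g(f(z))\notin Z$ by (i)
and (iii). If $z\notin Z$, then by (ii) and (iv) the map $g\circ f$
changes the $p$-coordinate of $z$ by a number in $(0,2k)$, which is
non-zero modulo $L=2k$. So the Hamiltonian diffeomorphism $g\circ f$ of
$N_L$ has no fixed points, contrary to Theorem~\ref{thm-fixed}. This
proves Theorem~\ref{thm-partition}, and with it
Theorem~\ref{thm-main}. \Qed

\section{What else does the construction give?}\label{sec-more}

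The material of this section is not needed for
Theorem~\ref{thm-main}. Let $H,H'\in C^\infty(M)$. We say that $H'$ is
obtained from $H$ by a \emph{move} if either
\begin{enumerate}
\item[(a)] $H'\leq H$, or
\item[(b)] $\{H,H'\}=0$ and $H'-H$ has displaceable support.
\end{enumerate}
Write $H\succeq H'$ if a finite sequence of moves leads from $H$ to
$H'$. This relation is transitive. It is preserved when both functions
are shifted by a constant, multiplied by a positive constant, or
composed with a symplectomorphism.

\begin{lemma}\label{lem-moves}
If $\alpha,\beta$ are constants and $\alpha\succeq\beta$, then
$\alpha\geq\beta$.
\end{lemma}

\noindent{\bf Proof:} Otherwise, after shifting and rescaling, we get a
sequence of moves $0=H_0,H_1,\dots,H_d=1$. Put $F_i=H_i-H_{i-1}$, so
that $\sum F_i=1$. If the $i$-th move has type (a), put
$S_i=\emptyset$ and $G_{i,t}=0$. If not, choose $S_i=\supp F_i$ and
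$G_{i,t}$ as before. Define $F,G,k,f,g,Z$ as in Section~\ref{sec-map},
but take $L=k(B+1)$, where $B=\max|\partial F/\partial q|$.

Properties (iii) and (iv) are unchanged. For $q\in I_i$ we have
\[
F(\cdot,q)=H_{i-1}+a_i(q)F_i-q .
\]
This function commutes with $F_i$ when the move has type (b), so (i)
holds. For moves of type (a) we have $a_i'F_i\leq0$, and therefore
$-B\leq\partial F/\partial q\leq-1$ outside $Z$. Thus, in place of
(ii), the map $f$ increases $p$ outside $Z$ by a number in $[k,kB]$.
Consequently $g\circ f$ displaces $Z$, and outside $Z$ it changes $p$
by a number in $(0,L)$. This contradicts Theorem~\ref{thm-fixed}. \Qed

\noindent{\bf Proof of Theorem~\ref{thm-stems}:} Suppose that two stems
$X,X'$ have disjoint open neighborhoods $V,V'$. Let $\Phi$ be the
moment map defining $X$. All fibers over the compact set
$\Phi(M\setminus V)$ are displaceable. Pulling back a partition of
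unity on this set, as in Section~\ref{sec-partitions}, we get a
function $R\geq0$ which equals $1$ outside $V$ and is a finite sum of
commuting functions with displaceable supports. Construct $R'$ from
$X'$ and $V'$ in the same way. Then $R+R'\geq1$, and so
\[
0\ \succeq\ R\ \succeq\ 1-R'\ \succeq\ 1 .
\]
Here the first relation is obtained by adding the summands of $R$ one
at a time, the second is a move of type (a), and the third is obtained
by adding the summands of $R'$ one at a time. This contradicts
Lemma~\ref{lem-moves}. \Qed

We can also recover \cite[Theorem 4.1]{EP06}, from which
Theorem~\ref{thm-main} was originally derived. A \emph{partial
symplectic quasi-state} is a monotone functional $\zeta:C(M)\to\R$ such
that $\zeta(1)=1$ and $\zeta(\lambda H)=\lambda\zeta(H)$ for
$\lambda\geq0$, with three further properties. It is invariant under
the identity component of the symplectomorphism group. It vanishes on
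functions with displaceable support. Finally, it is \emph{partially
additive}: $\zeta(H+K)=\zeta(H)$ whenever $H,K$ are smooth, $\{H,K\}=0$
and $\supp K$ is displaceable.

\begin{thm}\label{thm-qs}
The formula
\[
\zeta(H)=\inf\{\alpha\in\R\ :\ \alpha\succeq H\},\qquad
H\in C^\infty(M),
\]
extends by continuity to a partial symplectic quasi-state on $C(M)$.
\end{thm}

\noindent{\bf Proof:} Since $\max H\succeq H\succeq\min H$,
Lemma~\ref{lem-moves} gives $\min H\leq\zeta(H)\leq\max H$. In
particular $\zeta$ is finite, $\zeta(0)=0$ and $\zeta(1)=1$. By
transitivity, $H\succeq H'$ implies $\zeta(H)\geq\zeta(H')$. Moves of
type (a) now give monotonicity. Moves of type (b) are reversible, so
they give partial additivity, and hence also the vanishing property for
smooth functions. The symmetries of the relation $\succeq$ give
positive homogeneity, invariance under all symplectomorphisms, and the
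identity $\zeta(H+\alpha)=\zeta(H)+\alpha$ for constant $\alpha$.

This identity and monotonicity make $\zeta$ $1$-Lipschitz in the
uniform norm. So it extends to $C(M)$, and the listed properties pass
to the limit. For the vanishing property, note that a continuous
function with displaceable support is a uniform limit of smooth
functions supported in a displaceable neighborhood of that support.
\Qed

We do not claim that $\zeta$ coincides with the functional of
\cite{EP06}. Nor do we reprove the existence of genuine symplectic
quasi-states \cite[Theorem 3.1]{EP06}, whose construction uses the ring
structure of quantum homology.

\section{On the history of the theorem and the sources of the proof}
\label{sec-history}

Entov and Polterovich proved Theorem~\ref{thm-main} by homogenizing
Oh's spectral invariant $c$ associated with the fundamental class
\cite{Oh}. The shortest form of their argument known to us (compare
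\cite{PR}) obtains Theorem~\ref{thm-partition} by letting $k\to\infty$
in
\[
k=c\Big(\sum kF_i\Big)\leq\sum c(kF_i)\leq\sum e(\supp F_i),
\]
where $e$ denotes the displacement energy. Each step of this line is a
substantial theorem. The equality needs the action filtration on Floer
homology and the identification of Floer homology with quantum
homology. The first inequality needs the pair-of-pants product with its
energy estimate. The second is the energy-capacity inequality
\cite{Us}, whose proof relies on the relation between $c$ and the
action spectrum. Varolgunes \cite{Va} found a different proof, based on
a Mayer--Vietoris sequence for relative symplectic cohomology, and this
approach was developed in \cite{DGPZ}. These theories give more than
non-displaceability; see \cite{MSV} for the existence of a heavy fiber
and \cite{Di} for a recent quantitative version.

The present proof still has an analytic input, namely
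Theorem~\ref{thm-fixed} for $M\times\T^2$. That theorem predates
\cite{EP06} and involves neither displaceability nor commuting
functions. It follows from the mere non-vanishing of Floer homology,
which is the starting point of all the theories above. Under suitable
semi-positivity assumptions it does not even require Floer homology: a
cobordism argument for one family of perturbed Cauchy--Riemann
equations is enough \cite[Section 9.1]{MS}. When $\omega$ vanishes on
$\pi_2(M)$ it goes back to Gromov \cite{Gr}. In that aspherical case,
another way of avoiding Floer homology is the action selector of
Abbondandolo, Haug and Schlenk \cite{AHS}.

Several ingredients of our construction are borrowed. Composing a flow
with a map that displaces its support, so that no new fixed points
appear, is a device from the proof of the energy-capacity inequality in
\cite{HZ}. Ostrover \cite{Os} observed that on a closed manifold this
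operation shifts the action spectrum, and his observation is used in
\cite{EP06}. It is the closest ancestor of properties (i)--(iii).
Turning a parameter $q$ into a coordinate, so that the conjugate
variable $p$ records the derivative of the action, is the classical
suspension construction; see \cite{Po} for its use in displacement
problems. Defining a numerical invariant from an order relation, as in
Theorem~\ref{thm-qs}, is in the spirit of the spectral selectors of
Allais and Arlove \cite{AA}. Arlove \cite{Ar} has used selectors on
strongly orderable contact manifolds to prove contact big fiber
theorems. What we have not found in the literature is the Hamiltonian
$\sum a_i(q)F_i-q$, and the resulting reduction of
Theorem~\ref{thm-main} to the existence of a single fixed point.

\end{document}
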